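\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\eps}{\epsilon}
\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}[pro]{Lemma}

\begin{document}
\title[Nilpotent coverings of insolvable groups]{Nilpotent coverings and the covering
number\\ of insolvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma(G)$ be the least number of proper subgroups, and $\nu(G)$ the least number
of proper nilpotent subgroups, whose union is the group $G$. Blyth, Fumagalli and
Morigi proved that $\nu(G)>\sigma(G)$ when $G$ is insolvable. We show that a finite
insolvable group satisfies $\nu(G)\ge 2\sigma(G)-1$ unless, modulo its hypercenter, it
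is an alternating group of prime degree. The bound is attained infinitely often. The
exception is genuine: for alternating groups of prime degree $\nu/\sigma$ comes
arbitrarily close to $1$.
\end{abstract}
\maketitle

\section{Introduction}

Call a finite family of proper subgroups of a group $G$ a \emph{covering} if every
element of $G$ belongs to one of them. The \emph{covering number} $\sigma(G)$ is the
least size of a covering, and $\nu(G)$ will denote the least size of a covering by
nilpotent subgroups. A subset of $G$ is \emph{non-nilpotent} if no two of its elements
generate a nilpotent subgroup. Writing $\omega(G)$ for the largest size of such a
subset, we have $\omega(G)\le\nu(G)$.

R.~Bryce and L.~Serena \cite{BS} conjectured that $\nu(G)=\sigma(G)$ forces $G$ to be
solvable, and reduced the problem to almost simple groups. R.~Blyth, F.~Fumagalli and
M.~Morigi \cite{BFM} completed the proof. Their theorem can be put as follows.\\

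\noindent{\it If an insolvable group $G$ has a nilpotent covering, then
$\nu(G)\ge\sigma(G)+1$.}\\

We know of no stronger general comparison, although the invariants have been studied
separately. G.~Endimioni \cite{End} showed that $\omega(G)\ge21$ for finite insolvable
$G$. A.~Azad, J.~Britnell and N.~Gill \cite{ABG} estimated $\omega$ for groups of Lie
type of bounded rank and computed it in twisted rank one, and N.~Gill, N.~Kimeu and
I.~Short \cite{GKS} computed $\nu$ and $\omega$ for symmetric groups. For covering
numbers see \cite{BFS}, \cite{Luc}, \cite{Mar} and \cite{GaKS}.

Our main result gains a factor of two and describes the exceptions.

\begin{thm}\label{main}
Let $G$ be a finite insolvable group with hypercenter $Z_\infty(G)$. Then
$\omega(G)\ge2\sigma(G)$, unless one of the following holds:
\begin{enumerate}
\item[(a)] $G/Z_\infty(G)$ is $PSL(2,q)$ or $PGL(2,q)$ with $q$ odd, or $M_{10}$; in
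this case $\omega(G)\ge2\sigma(G)-1$;
\item[(b)] $G/Z_\infty(G)\cong\Alt(n)$ for a prime $n\ge13$.
\end{enumerate}
\end{thm}

For odd $q\ge11$ the groups $PSL(2,q)$ and $PGL(2,q)$ have covering number
$q(q+1)/2+1$ by \cite{BFS}, and they are partitioned by $q^2+q+1$ abelian subgroups.
So they satisfy $\nu=\omega=2\sigma-1$, and the bound is sharp. For arbitrary groups we
obtain the following.

\begin{thm}\label{general}
Let $G$ be an insolvable group, finite or not, that has a nilpotent covering. Then
$\nu(G)\ge2\sigma(G)-1$, unless $G$ has a quotient $\Alt(n)$ with $n\ge13$ prime. In
all cases, for every $\varepsilon>0$,
$$\nu(G)\ge\sigma(G)\left(1+c\,(\log\sigma(G))^{-1/5-\varepsilon}\right),$$
where $c>0$ depends only on $\varepsilon$.
\end{thm}

One would like to dispense with the alternating groups, at least at the price of a
constant smaller than $2$. This is impossible.

\begin{thm}\label{alt}
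There are a constant $C$ and infinitely many primes $n$ such that
$$\nu(\Alt(n))\le\sigma(\Alt(n))\left(1+C\,\frac{(\log\log n)^4}{\log n}\right).$$
In particular, the infimum of $\nu(G)/\sigma(G)$ over the finite insolvable groups
is $1$.
\end{thm}

We do not determine the exact rate at which $\nu/\sigma$ can approach $1$. The proofs
show that it depends on how long a run of non-squarefree integers can precede a prime,
and the exponent $1/5$ comes from work on gaps between squarefree numbers.

The proof of Theorem \ref{main} uses the classification of finite simple groups, but
not the theorem of \cite{BFM}. Lemma \ref{reduction} turns the problem into one about
the cosets of a simple group $S$ in $\Aut(S)$: we need a small family of subgroups of
$S$ such that each element of the coset normalizes one of them. Such families are
built in Propositions \ref{lie}, \ref{altgood} and \ref{spor}, and the groups
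$PSL(2,q)$ and ${}^2B_2(q)$ are examined in Lemma \ref{rankone}. The use of regular
unipotent elements comes from \cite{BFM} and \cite{ABG}, and that of primitive prime
divisors to build non-nilpotent sets from \cite{ABG}. The nilpotent permutation groups
that we use are those of \cite{GKS}.\\

Notation mostly follows \cite{GLS}. A sign $\eps=\pm1$ distinguishes untwisted from
twisted groups, so that $PSL^{-}(n,q)=PSU(n,q)$. The Suzuki and Ree groups with
parameter $q$ are defined over $\mathbb F_q$. The Tits group is counted among the
sporadic groups. We write $n_p(S)$ for the number of Sylow $p$-subgroups of $S$, and
$\Phi_m$ for the $m$-th cyclotomic polynomial, evaluated at $q$ when a number is meant.

\section{Proofs of Theorems \ref{main} and \ref{general}}

Coverings and non-nilpotent sets lift from quotients, so $\sigma(G)\le\sigma(G/K)$ and
$\omega(G)\ge\omega(G/K)$ for $K\trianglelefteq G$. Cartesian products show that
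$\omega(S^t)\ge\omega(S)^t$. Our non-nilpotent sets will come from the next lemma.

\begin{lem}\label{sets}
Let $S$ be a finite group.
\begin{enumerate}
\item[(a)] If $S$ has abelian Sylow $r$-subgroups for all primes $r$ dividing the
order of $x$, then every nilpotent subgroup containing $x$ centralizes $x$.
\item[(b)] Let $\pi$ be a set of primes for which $S$ has cyclic Sylow subgroups, such
that no element has order $rr'$ with $r\ne r'$ in $\pi$. If $S$ has $s_r$ subgroups of
order $r$, then $\omega(S)\ge\sum_{r\in\pi}s_r$. The term $s_r$ may be multiplied by
$k$ if the centralizer of an element of order $r$ contains a non-nilpotent set of $k$
elements of order prime to $r$.
\item[(c)] If $S$ is simple of Lie type in characteristic $p$ and $\Omega$ is a
non-nilpotent set containing no $p$-element, then $\omega(S)\ge|\Omega|+n_p(S)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) is clear. For (b), choose a generator $z$ of each subgroup of order $r\in\pi$
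and take the products $zy$, with $y$ in the given subset of $C_S(z)$ (or $y=1$). A
nilpotent subgroup containing $zy$ contains $z$ and $y$, and has only one subgroup
whose order is in $\pi$. For (c), add to $\Omega$ one regular unipotent element from
each Sylow $p$-subgroup. Such an element lies in only one Sylow $p$-subgroup and
centralizes no nontrivial $p'$-element \cite[Section 5.1]{Car}.
\end{proof}

Let $S$ be a nonabelian simple group. For groups of Lie type the order formulas give
$n_p(S)\ge3|\Out(S)|$, except for $PSL(2,4)$ and $PSL(2,9)$. These two groups, like
the alternating and sporadic groups, have $|\Out(S)|\le4$. With Endimioni's theorem we
get
\begin{equation}\label{out}
\omega(S)\ge\max\{21,\,3|\Out(S)|\}.
\end{equation}

A \emph{net} for a coset $aS$ in $\Aut(S)$ is a family $\cM$ of proper nontrivial
subgroups of $S$, closed under $S$-conjugation, such that each element of $aS$
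normalizes a member of $\cM$. The coset is \emph{good} if it has a net with
$$2|\cM|+|\Out(S)|\le\omega(S).$$
The covering in the following lemma is the usual one by subgroups of product type (see
\cite[Section 3]{GaKS}).

\begin{lem}\label{reduction}
Let $G$ be a finite group with a unique minimal normal subgroup $N=S^t$, where $S$ is
nonabelian simple, and suppose that $G/N$ is solvable.
\begin{enumerate}
\item[(a)] If $G/N$ is not cyclic, then $\omega(G)\ge2\sigma(G)$.
\item[(b)] Let $G/N=\langle gN\rangle$, and let $a$ be the automorphism that $g^t$
induces on the first factor of $N$. If a net for $aS$ has conjugacy classes of sizes
$c_1,c_2,\dots$, then $\sigma(G)\le\sum_jc_j^t+t|\Out(S)|/2$.
\item[(c)] In the situation of (b), $\omega(G)\ge2\sigma(G)$ if $aS$ is good. The same
is true if $t\ge2$, all $c_j\le\omega(S)/2$, and $\sum_j c_j\le3\omega(S)/4$.
\end{enumerate}
\end{lem}
\begin{proof}
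(a) A solvable subgroup of $\Sym(t)$ has order at most $24^{(t-1)/3}$ \cite{Dix}. So by
\eqref{out},
$\sigma(G)\le|G/N|\le3^{t-1}|\Out(S)|^t\le\omega(S)^t/3\le\omega(G)/3$.

(b) If $h\in gN$, then $h^t$ acts on the first factor as an element of $aS$, and so
normalizes a member $M$ of the net. Hence $h$ normalizes
$M\times M^h\times\dots\times M^{h^{t-1}}$, where $M^{h^i}$ is $N$-conjugate to
$M^{g^i}$. There are at most $\sum c_j^t$ such products, and their normalizers in $G$
are proper. These normalizers cover $gN$, and therefore every coset that generates
$G/N$. The other elements lie in maximal subgroups containing $N$. There are at most
$|G/N|/2\le t|\Out(S)|/2$ of those.

(c) For $t=1$ this is immediate. For $t\ge2$ the first hypothesis implies the second,
and then (b) and \eqref{out} give
$2\sigma(G)\le\frac34\omega(S)^t+\frac t3\omega(S)\le\omega(S)^t$.
\end{proof}

We turn to groups of Lie type. Let $\bG$ be a simple adjoint algebraic group over
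$\overline{\mathbb F}_p$, with rank $l$, root system $\Phi$ and Weyl group $W$. Let $F$
be a Steinberg endomorphism, $X=\bG^F$, and suppose that $S=O^{p'}(X)$ is simple. Each
$a\in\Aut(S)$ extends to an abstract automorphism of $\bG$ that commutes with $F$ and
is a morphism or the inverse of one \cite[Theorem 2.5.4]{GLS}. We fix an extension, so
that every $g\in aS$ acts on $\bG$. The algebraic automorphisms of $\bG$ have finite
order, and modulo them the maps in question form an infinite cyclic group
\cite[Section 1.15]{GLS}. Therefore
$$\Gamma:=\langle g,F\rangle=\langle F_0\rangle\times\langle\gamma\rangle,\qquad
F\in F_0^{\,e}\langle\gamma\rangle,$$
where $F_0$ is a Steinberg endomorphism, $\gamma$ is an algebraic automorphism of
finite order, and $e\ge1$ depends only on the coset $aS$. If this coset has order $k$
in $\Out(S)$, then $g^k\in S\langle F\rangle$, so $e$ divides $k$ and $\gamma^k$ is
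inner. The next lemma is in the spirit of Shintani descent.

\begin{lem}\label{torus}
Either $g$ normalizes a proper parabolic subgroup of $S$, or $\Gamma$ stabilizes a
maximal torus $\bT$ of $\bG$ that contains all the inner powers of $\gamma$.
\end{lem}
\begin{proof}
By the Borel--Tits theorem we may assume that $g$ normalizes no nontrivial
$p$-subgroup of $S$. Then $\Gamma$ stabilizes no nontrivial closed connected unipotent
subgroup, because such a subgroup has nontrivial $F$-fixed points. The group
$C_{\bG}(\gamma)^\circ$ has an $F_0$-stable Borel subgroup, whose unipotent radical is
$\Gamma$-stable. Hence $C_{\bG}(\gamma)^\circ$ is a torus.

Let $\gamma_s$ and $\gamma_u$ be the $p'$-part and the $p$-part of $\gamma$. The group
$\bH=C_{\bG}(\gamma_s)^\circ$ is reductive, and $\gamma_u$ stabilizes one of its Borel
subgroups \cite[7.2]{St}, with unipotent radical $\mathbf U$ say. If $\mathbf U\ne1$,
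the last nontrivial term of the series
$\mathbf U\ge[\mathbf U,\langle\gamma_u\rangle]\ge\cdots$ is a connected unipotent
subgroup centralized by $\gamma$, which is impossible. So $\bH$ is a torus, and
$\bT=C_{\bG}(\bH)$ is a maximal torus by \cite[Th\'eor\`eme 1.8]{DM}. It is
$\Gamma$-stable. An inner power of $\gamma$ is an element of $X$ centralized by $g$, so
its $p$-part is trivial. It is therefore a power of $\gamma_s$, and lies in $\bT$.
\end{proof}

In the second case $\Gamma$ acts on the roots of $\bT$ as an abelian group $H$. We let
$w$ be the element induced by $F_0$. If $\gamma$ is inner, then $H=\langle w\rangle$
and $F$ acts as $w^e$. If $H$ stabilizes a closed subsystem $\Psi\ne\emptyset,\Phi$,
then $g$ normalizes the proper nontrivial subgroup $S\cap\bG_\Psi$, where $\bG_\Psi$ is
generated by $\bT$ and the root subgroups for $\Psi$.

\begin{lem}\label{count}
Suppose that $S$ is not a Suzuki or Ree group.
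\begin{enumerate}
\item[(a)] The number of proper parabolic subgroups of $S$ is at most $\beta|X|$, where
$\beta=q^{-|\Phi|/2}\big((q+2)/(q^2-1)\big)^l$.
\item[(b)] The number of $F$-stable conjugates of $\bG_\Psi$ is at most $|X|/f(\Psi)$,
where $f(\Psi)$ is the order of the split form of $\bG_\Psi$ over $\mathbb F_q$.
Moreover $f(\Psi)\ge2^{-k}q^{\dim\bG_\Psi}$, where $k$ is the number of components of
$\Psi$ plus $\dim Z(\bG_\Psi)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) A Borel subgroup $B$ of $X$ has order at least $q^{|\Phi|/2}(q-1)^l$, and the
standard parabolic subgroups satisfy $|P_J:B|\ge(q+1)^{|J|}$. Now sum $|X:P_J|$ over
$J$.

(b) By the Lang--Steinberg theorem the number in question is $|X|$ times an average,
over $N_{\bG}(\bG_\Psi)/\bG_\Psi$, of the values $1/|\mathbf L^F|$ for $F$-stable
conjugates $\mathbf L$. Each $|\mathbf L^F|$ equals
$q^{|\Psi|/2}\prod|q^{d_i}-\eta_i|$, with the $d_i$ the invariant degrees and the
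$\eta_i$ roots of unity. This is at least $q^{|\Psi|/2}\prod(q^{d_i}-1)=f(\Psi)$.
Finally, $\prod(1-q^{-d_i})\ge1/2$ for each simple factor and each one-dimensional
central torus.
\end{proof}

\begin{pro}\label{lie}
Let $S$ be a simple group of Lie type that is not isomorphic to $PSL(2,q)$,
${}^2B_2(q)$ or $\Alt(8)$. Then every coset $aS$ is good.
\end{pro}
\begin{proof}
We regard $PSU(4,2)$ as $PSp(4,3)$. In each case we find a net of size at most $\mu|X|$
and a non-nilpotent set of at least $\lambda|X|$ elements, none of them a $p$-element,
with $2\mu\le\lambda$. This suffices by Lemma \ref{sets}(c), as $n_p(S)\ge|\Out(S)|$.
Except in step b), the net includes the proper parabolic subgroups, so we may assume
that $g$ stabilizes a torus $\bT$ as in Lemma \ref{torus}.

For $m\ge3$ let $r(x,m)$ be a prime modulo which $x=\pm q$ has order $m$. By
Zsigmondy's theorem it exists unless $(x,m)$ is $(2,6)$ or $(-2,3)$. Whenever we apply
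Lemma \ref{sets}(b) to such a prime, the Sylow subgroups are cyclic by the order
formula. If an element of that order is regular, with torus $\bT_1$, then
$s_r=|X:N_X(\bT_1)|$.\\

\noindent a) \emph{The groups of Table A, apart from the cosets treated in b).}\\
We use a single prime $r$. Its elements are regular, and $1/\lambda=|N_X(\bT_1)|$ is
given in the table. For $C_3(2)$, $D_4^+(2)$ and $D_4^-(2)$ we take instead $r=7,7,17$
and $1/\lambda=42,42,68$. In the second row $k$ is the least prime divisor of $n$.

\begin{center}\footnotesize
Table A\\[2pt]
\begin{tabular}{|l|l|l|l|l|}
\hline Type & $r$ & $1/\lambda$ & $\Psi$ & $\sum1/f(\Psi)\le$\\ \hline
$A^\eps_{n-1}$, $n\ge4$ even & $r(\eps q,n-1)$ & $(n-1)(q^{n-1}-\eps)$ &
 $A_{i-1}A_{n-i-1}$ & $11q^{1-n^2/2}$\\
$A^\eps_{n-1}$, $n$ odd, & $r(\eps q,n)$ & $n(q^n-\eps)/(q-\eps)$ &
 $A_{i-1}A_{n-i-1}$, & $11q^{1-n^2/2}$\\
\quad composite & & & \quad$(A_{n/k-1})^k$ & \quad$+\,q^{1-2n}$\\
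$B_l$, $C_l$ & $r(q,2l)$ & $2l(q^l+1)$ & long roots & $(q^3-q)^{-l}$\\
$D_l^\eps$, $l\ge4$ & $r(q,2l-2)$ & $(2l-2)(q^{l-1}+1)(q+\eps)$ &
 $D_iD_{l-i}$, & $18q^{l-l^2}$\\
 & & & \quad$A_{l-1}$ ($l$ odd) & \\
$G_2$, $q\ge3$ & $r(q,6)$ & $6\Phi_6$ & long roots & $2q^{-8}$\\
$F_4$ & $r(q,12)$ & $12\Phi_{12}$ & long roots & $2q^{-28}$\\
$E_6^\eps$ & $r(\eps q,9)$ & $9(q^6+\eps q^3+1)$ & $D_5,A_5A_1,A_2^3,D_4$ &
 $32q^{-24}$\\
$E_7$ & $r(q,18)$ & $18(q+1)\Phi_{18}$ & maximal Levi & $112q^{-27}$\\ \hline
\end{tabular}
\end{center}

We claim that $H$ stabilizes one of the listed subsystems.

In type $A_{n-1}$, consider the image of $H\le\Sym(n)\times\{\pm1\}$ in $\Sym(n)$. If
it is intransitive, it stabilizes some $A_{i-1}A_{n-i-1}$. Otherwise it is regular, and
a subgroup of index $k$ yields $k$ blocks of size $n/k$.

In type $D_l$ we have $H\le W(B_l)$. For $l=4$ this holds because the coset has order
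prime to $3$, and the conjugate of $W(B_4)$ involved depends only on the coset. If the
image of $H$ in $\Sym(l)$ is intransitive, or if $l$ is even, we obtain $D_iD_{l-i}$ as
before. Otherwise the only sign changes that $H$ can contain are $\pm1$. Then
$H\le H_0\times\{\pm1\}$ with $|H_0|=l$ odd, and the differences of the vectors in the
$H_0$-orbit of a basis vector form a stable $A_{l-1}$.

In types $B_l$, $C_l$, $G_2$ and $F_4$ the group $H$ preserves root lengths, since a
coset that interchanges them has even order and is treated in b).

In types $E_6$ and $E_7$ the automorphism $\gamma$ is inner, so $H=\langle w\rangle$,
and we may replace $w$ by $-w$. In $E_7$ one of $\pm w$ has determinant $1$. It fixes a
nonzero vector, so lies in a proper parabolic subgroup of $W$. In $E_6$ we may assume
$w\in W$. By \cite{CarW}, either $w$ lies in a proper reflection subgroup, and hence in
one of type $D_5$, $A_5A_1$ or $A_2^3$, or its characteristic polynomial is $\Phi_9$,
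$\Phi_3\Phi_{12}$ or $\Phi_3\Phi_6^2$. For $\Phi_9$, $w$ lies in a Sylow $3$-subgroup,
which stabilizes an $A_2^3$. In the other two cases the fixed space of $w^3$ is a plane,
and the roots orthogonal to it form a $D_4$. This proves the claim.

The last column of the table follows from Lemma \ref{count}(b). In types $A$ and $D$
the dimensions being summed over are $n^2/2-1+2(i-n/2)^2$ and $l^2-l+4(i-l/2)^2$. Thus
$\mu$ may be taken to be $\beta$ plus the last entry. The quotient $\mu/\lambda$ is then
less than $0.46$ for $A_3^\eps(3)$, $0.27$ for $C_2(3)$, $0.39$ for $C_3(2)$, $0.36$ for
$D_4^\eps(2)$, and less than $0.2$ in all other cases.\\

\noindent b) \emph{Cosets of even order for $C_2(2^f)$, $G_2(3^f)$, $F_4(2^f)$,
$E_6^\eps(q)$ and ${}^3D_4(q)$, and of order divisible by $3$ for $D_4^+(q)$ and
${}^3D_4(q)$.}\\
Let $j\in\{2,3\}$ be the prime in question. Each $g\in aS$ centralizes a subgroup $J$ of
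order $j$ of $\Aut(S)$, so the groups $C_S(J)$ form a net. By
\cite[Proposition 1.3]{LLS}, $\Aut(S)$ has fewer than $2(q+1)q^{N_j-1}$ elements of
order $j$, where $N_j=\dim\bG-|\Phi|/j$. Hence the net has fewer than $2(q+1)q^{N_2-1}$
or $(q+1)q^{N_3-1}$ members, respectively. Take $\lambda$ as in a), and
$\lambda=1/(4\Phi_{12})$, from $r(q,12)$, for ${}^3D_4(q)$. Then $\mu/\lambda<0.4$,
except for $C_2(4)$. In that case $\Aut(S)$ has $5695$ involutions \cite{Atlas}, while
$s_{17}=14400$.\\

In most of the remaining cases the net also contains groups $S\cap\bT$. We bound their
number by $\tau|X|$, and must show that $\lambda-2\tau$ is at least twice the other
contributions to $\mu$.\\

\noindent c) \emph{$S=PSL^\eps(n,q)$ with $n\ge5$ prime.}\\
Put $\tau=(q-\eps)/(n(q^n-\eps))$. If $H$ stabilizes no $A_{i-1}A_{n-i-1}$, its image in
$\Sym(n)$ has order $n$. Since $\gamma^2\in\bT$, the image of $\gamma$ is trivial. So
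$F_0$ maps to an $n$-cycle, and $F$ to its $e$-th power. If $n\nmid e$, then $\bT$
belongs to the class of Singer tori, which has size $\tau|X|$. If $n\mid e$, then
$q\ge2^n$ and $\bT$ belongs to a class of size $|X|/(n!(q-\eps)^{n-1})\le\tau|X|$. Thus
we can take $\mu=\tau+11q^{1-n^2/2}+\beta$.

Apply Lemma \ref{sets}(b) to the primes $r(\eps q,m)$ for $m=n,n-1,n-2$. For $m=n-2$ the
centralizer contains $SL(2,q)$, whose Sylow $p$-subgroups provide a non-nilpotent set of
size $q+1$. This gives
$$\lambda=\tau+\frac1{(n-1)(q^{n-1}-1)}+\frac1{(n-2)(q^{n-2}-\eps)q(q-1)},$$
where the second term must be omitted for $PSL(7,2)$ and the third for $PSU(5,2)$. If
$\eps=1$, then $\tau\le1/(nq^{n-1})$. If $\eps=-1$, then $\tau\le(q+1)/(nq^n)$ and the
last two terms add up to at least $(q+1)/((n-1)q^n)$. So, apart from $PSU(5,2)$, and
checking $PSL(7,2)$ directly,
$$\lambda-2\tau\ge\frac1{n(n-1)q^{n-1}}.$$
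This exceeds $2(11q^{1-n^2/2}+\beta)$ unless $(n,q)=(5,2)$, when
$11q^{1-n^2/2}+\beta<0.007$. For $PSL(5,2)$ we have $\lambda-2\tau>0.03$. For $PSU(5,2)$
we replace the Singer tori by the conjugates of $PSL(2,11)$, which is allowed because
$N_{\Aut(S)}(C_{11})\le PGL(2,11)$ \cite{Atlas}. Then $\mu<1/660+0.007$ and
$\lambda=1/55+1/60$.\\

\noindent d) \emph{$S=PSL^\eps(3,q)$ with $q\ge3$.}\\
The numbers of tori of $X$ of orders $q^2+\eps q+1$ and $q^2-1$, and of subgroups of type
$A_1T_1$, are
$$t_3=\tfrac13q^3(q-\eps)(q^2-1),\qquad t_2=\tfrac12q^3(q^3-\eps),\qquad
t_1=q^2(q^2+\eps q+1).$$
The number $P$ of proper parabolic subgroups is $(q^2+q+1)(q+3)$ if $\eps=1$, and $q^3+1$
if $\eps=-1$. The argument of c) gives a net of size at most $t_3+t_1+P$. We build a
non-nilpotent set from three kinds of elements.

(i) One element of order $r(\eps q,3)$ from each of the $t_3$ tori.

(ii) If $(q,\eps)\ne(3,-1)$, one element $y$ from each of the $t_2$ tori. We take $y$ of
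a fixed odd prime order dividing $q+\eps$ if possible, and the Sylow subgroups for that
prime are cyclic. Otherwise $q+\eps\ge4$ is a power of $2$, the Sylow $2$-subgroups are
semidihedral, and we take $y$ of order $8$. In both cases $y$ is regular, and a nilpotent
subgroup contains at most one cyclic subgroup of its order.

(iii) If $(q,\eps)\ne(4,1)$, the $(q+1)t_1$ elements $su$. Here $s\ne1$ is a chosen
generator of $S\cap Z(L)$, for $L\le X$ of type $A_1T_1$, and one $u\ne1$ is chosen in
each Sylow $p$-subgroup of $L$. The group $C_S(u)$ is an extension of a $p$-group by a
cyclic group of order $|s|$. So if $su$ and $s'u'$ generate a nilpotent group, then
$\langle s\rangle=\langle s'\rangle$, whence $L=L'$ and $u=u'$.

Elements of different kinds generate non-nilpotent groups, since the centralizers of
those in (i) have order prime to $q(q+\eps)$, and those in (ii) commute with no nontrivial
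$p$-element. For $(q,\eps)\ne(3,-1)$ we have
$$t_2-t_3=\tfrac16q^3(q-\eps)(q^2+3\eps q+5)\ge2P,$$
and hence $t_3+t_2+(q+1)t_1\ge2(t_3+t_1+P)$. For $PSL(3,4)$, (i) and (ii) suffice:
$960+2016\ge2(960+336+147)$. For $PSU(3,3)$ we have $N_{\Aut(S)}(C_7)\le PGL(2,7)$, so the
Singer tori may be replaced by the $36$ conjugates of $PSL(2,7)$. Then
$2(36+63+28)\le288=t_3$.\\

\noindent e) \emph{$S=E_8(q)$.}\\
Here $H=\langle w\rangle$. By \cite{CarW}, one of $\pm w$ lies in a proper reflection
subgroup, unless $w$ has characteristic polynomial $\Phi_{15}$, $\Phi_{30}$, $\Phi_{20}$,
$\Phi_{24}$ or $\Phi_{12}^2$, and each of these polynomials determines one class. An
element with polynomial $\Phi_{20}$ stabilizes an $A_4^2$. One with polynomial $\Phi_{24}$
stabilizes a $D_4^2$, and so does its square, which has polynomial $\Phi_{12}^2$. (These
correspond to the subgroups $SU(5,q^2)$ and ${}^3D_4(q^2)$ of \cite[Table 5.1]{LSS}.) So
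either $w$ stabilizes one of $D_8$, $A_8$, $A_4^2$, $E_6A_2$, $E_7A_1$, $D_4^2$, or its
polynomial is $\Phi_{15}$ or $\Phi_{30}$.

Put $\tau=1/(30\Phi_{15})+1/(30\Phi_{30})$. If $e$ is prime to $15$, the tori we need lie
in two classes of total size $\tau|X|$. Otherwise $q\ge8$ and $|C_W(w^e)|\ge600$, so they
number at most $2|X|/(600(q-1)^8)\le\tau|X|$. Thus $\mu=\tau+24q^{-48}+\beta$. The primes
$r(q,m)$ for $m=15,20,24,30$ give
$$\lambda=\tau+\frac1{20\Phi_{20}}+\frac1{24\Phi_{24}}>\tau+\frac{11}{120q^8}.$$
Since $\tau<1/(12q^8)$, we get $\lambda-2\tau>1/(120q^8)>2(24q^{-48}+\beta)$.\\

\noindent f) \emph{$S={}^3D_4(q)$, and the coset has order prime to $6$.}\\
Again $H=\langle w\rangle$. Of the seven classes of elements $w$ in the triality coset,
six stabilize an $A_1^4$ or an $A_2$, and the seventh has polynomial $\Phi_{12}$
\cite{DeM}. In that case $w^e$ has the same polynomial. So with $\tau=1/(4\Phi_{12})$ we
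can take $\mu=\tau+16q^{-12}+8q^{-10}+\beta$.

Let $\eps=-1$ if $q\ge4$ and $\eps=1$ if $q\le3$, and put $r=r(\eps q,3)$. The Sylow
$r$-subgroups are abelian. By \cite{DeM} there is an element $z$ of order $r$ with
$$|N_S(\langle z\rangle)|=2|C_S(z)|=2(q^2+\eps q+1)|SL^\eps(3,q)|,$$
such that $C_S(z)$ contains, with index dividing $3$, a central product of a cyclic group
of order $q^2+\eps q+1$ and $SL^\eps(3,q)$. Let $Y\subseteq SL^\eps(3,q)$ be the following
non-nilpotent set. For $q\ge4$ lift the $t_2$ elements of d)(ii). For $q=3$ take the $819$
elements of d)(ii) and (iii). For $q=2$ take $28$ elements of order $3$ and $21$ of order
$4$, one in each Sylow subgroup. For $y\in Y$, the only subgroup of order $r$ in $C_S(zy)$
is $\langle z\rangle$.

Choose one conjugate of $zY$ for each conjugate of $\langle z\rangle$. If $zy$ and $z'y'$
generate a nilpotent group, then $z'$ centralizes $zy$ by Lemma \ref{sets}(a), so
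$\langle z'\rangle=\langle z\rangle$ and $y'=y$. We may add the elements of order
$r(q,12)$ from Lemma \ref{sets}(b), as this prime does not divide $|C_S(z)|$. Hence
$\lambda=\tau+|Y|/|N_S(\langle z\rangle)|$. The last term is $1/(4(q^3+1)(q-1))$ for
$q\ge4$, and $819/(26\cdot5616)$ for $q=3$. In both cases
$\lambda-2\tau\ge1/(8q^5)\ge2(\mu-\tau)$.

For $q=2$ we have $\lambda=1/52+1/48$, and the coset is $S$. An element whose centralizer
has even order lies in one of the $3276$ maximal parabolic subgroups. The others have
order $7$, $13$ or $21$, and those of order $7$ or $21$ are conjugate into $C_S(z)$
\cite{Atlas}. So $\mu=1/52+1/2352+3276/|S|<\lambda/2$.\\

\noindent g) \emph{$S={}^2G_2(q)$ with $q\ge27$, or $S={}^2F_4(q)$ with $q\ge8$.}\\
Here $\gamma\in\bT$, $e$ is odd, and $F_0$ defines the Ree group over $\mathbb F_{q_0}$,
where $q=q_0^e$. The facts on tori and centralizers are in \cite{Ward} and \cite{Shi}.

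Let $S={}^2G_2(q)$. If $|\bT^{F_0}|=q_0\pm1$, then $g$ centralizes an involution of $S$.
Otherwise $|\bT^F|$ is $q\pm\sqrt{3q}+1$ if $3\nmid e$, and $q+1$ if $3\mid e$. Each of
these tori has index $6$ in its normalizer. So we can take
$$\tau=\frac{q+1}{3(q^2-q+1)},\qquad\mu=\tau+\frac1{q(q^2-1)}+\frac1{q^3(q-1)}.$$
One prime divisor of each of $q\pm\sqrt{3q}+1$ and $(q-1)/2$ gives
$\lambda=\tau+1/(2(q-1))$. Thus $\lambda-2\tau\ge1/(8q)\ge2(\mu-\tau)$.

Let $S={}^2F_4(q)$. Nine of the eleven classes of $F_0$-stable maximal tori lie in
$F_0$-stable subgroups of type $B_2B_2$ or $A_2\tilde A_2$. Such a subgroup containing
$\bT$ is $\Gamma$-stable and has at least $q^8/2$ points fixed by $F$. For the two other
classes, if $3\nmid e$ then $|\bT^F|=q^2\pm\sqrt{2q^3}+q\pm\sqrt{2q}+1$, with index $12$ in
the normalizer. If $3\mid e$ then $|\bT^F|=(q\pm\sqrt{2q}+1)^2$, with index $96$, and there
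are fewer such tori. So we can take
$$\tau=\frac{q^2+q+1}{6(q^4-q^2+1)}<\frac1{5q^2},\qquad\mu=\tau+4q^{-8}+3q^{-12}.$$
The two tori with index $12$, and the two of orders $(q-1)(q\pm\sqrt{2q}+1)$, which have
index $8$ in their normalizers, are cyclic and self-centralizing of order prime to $6$.
The Sylow subgroups for primes greater than $3$ are abelian. By Lemma \ref{sets}(a), one
generator from each conjugate of these tori gives
$$\lambda=\tau+\frac{q+1}{4(q-1)(q^2+1)}.$$
Thus $\lambda-2\tau>1/(20q^2)>2(\mu-\tau)$.
\end{proof}

Next we consider $\Alt(n)$ for $n\ge8$. By \cite[Section 2]{GKS}, a permutation whose
cycle lengths are distinct and squarefree lies in a unique maximal nilpotent subgroup of
$\Sym(n)$, namely the group generated by its cycles. Put $m=2\lfloor n/2\rfloor$. For each
pair of squarefree integers $1<i<j$ with $i+j=m$, take the permutations with cycles of
lengths $i$ and $j$ (and a fixed point if $n$ is odd). They are even. Choosing one for each
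of the maximal nilpotent subgroups that arise, we get a non-nilpotent set $Y_n$ with
\begin{equation}\label{Yn}
|Y_n|=\sum_{(i,j)}\frac{n!}{i\varphi(i)\,j\varphi(j)}\ge\frac{16\,n!}{m^4}.
\end{equation}
For the inequality we need one pair $(i,j)$. At least $53x/88$ of the integers in $[1,x]$
are squarefree \cite{Rog}. So $i$ and $m-i$ are both squarefree for at least $9(m-1)/44$
values of $i$, which is more than three when $m\ge16$. For smaller $m$ use $3+5$, $3+7$,
$5+7$ and $3+11$.

\begin{pro}\label{altgood}
Let $S=\Alt(n)$ with $n\ge7$. Both cosets of $S$ in $\Sym(n)$ are good, except possibly
the coset $S$ when $n\ge13$ is prime. In that case $S$ has a net consisting of the $(n-2)!$
Sylow $n$-subgroups and fewer than $2^{n-1}$ other subgroups. Moreover
$$\sigma(S)\le(n-2)!+2^{n-1},\qquad\omega(S)\ge(n-2)!+|Y_n|,\qquad|Y_n|\ge2^n.$$
\end{pro}
\begin{proof}
Every permutation, other than an $n$-cycle with $n$ odd, preserves a partition into two
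parts. This accounts for $2^{n-1}-1$ subgroups. If $n$ is odd and composite with least
prime divisor $k$, the $n$-cycles preserve partitions into $k$ equal parts, and these number
$$\frac{n!}{k!\,((n/k)!)^k}\le\frac{n!}{6^{1+n/3}}.$$
For $n=7$ and $n=11$, the $n$-cycles lie in the $15$ conjugates of $PSL(3,2)$ and the $2520$
conjugates of $M_{11}$. For $n\ge9$, \eqref{Yn} now gives $2|\cM|+2\le\omega(S)$ for all the
cosets claimed. For $n=7$ use $s_5+s_7=246$, and for $n=8$ use $s_7=960$. If $n\ge13$ is
prime, a nilpotent subgroup containing an $n$-cycle has order $n$, and the last assertions
follow.
\end{proof}

\begin{pro}\label{spor}
If $S$ is sporadic, every coset $aS$ is good.
\end{pro}
\begin{proof}
We use the data of \cite{Atlas}, \cite[Section 5.3]{GLS} and \cite{Wil}. Table B, in Atlas
notation, gives a prime $r_0$ and some subgroups. Let $\cM$ consist of the centralizers in
$S$ of the involutions of $\Aut(S)$, the normalizers of the subgroups of $S$ of odd prime
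order at most $r_0$, and the conjugates of the listed subgroups.

An automorphism whose order has a prime divisor at most $r_0$ normalizes a member of one of
the first two kinds. This includes all outer automorphisms, as $|\Out(S)|\le2$. The other
elements have prime power order, apart from those of order $15$ in $J_2$, which lie in
$A_5\times D_{10}$. For each prime $r>r_0$ dividing $|S|$, a listed subgroup contains a Sylow
$r$-subgroup. So $\cM$ is a net for every coset, and adding the indices gives
$|\cM|\le|S|/m$, with $m$ as in the table.

The last column gives a set $\pi$ as in Lemma \ref{sets}(b), with $|S|/s_r$ in brackets. For
$J_1$ the term $s_3$ may be multiplied by $6$, because the centralizer of an element of order
$3$ contains $D_{10}$. In each row the resulting bound for $\omega(S)$ exceeds $2|S|/m+2$.
\end{proof}

\begin{center}\footnotesize
Table B\\[2pt]
\begin{tabular}{|l|l|l|l|l|}
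\hline $S$ & $r_0$ & subgroups & $m$ & $\pi$\\ \hline
$M_{11}$ & 2 & $M_{10}$, $L_2(11)$ & 42 & 5 (20)\\
$M_{12}$ & 2 & $M_{11}$, $3^2{:}2S_4$ & 49 & 5 (40), 11 (55)\\
$M_{22}$ & 2 & $L_3(4)$, $L_2(11)$ & 120 & 5 (20)\\
$M_{23}$ & 3 & $M_{22}$, $23{:}11$ & 140 & 7 (42)\\
$M_{24}$ & 3 & $M_{23}$ & 600 & 11 (110)\\
$J_1$ & 3 & $L_2(11)$, $2^3{:}7{:}3$, $19{:}6$ & 24 & 3 (60)\\
$J_2$ & 2 & $U_3(3)$, $A_5\times D_{10}$ & 100 & 7 (42)\\
$J_3$ & 3 & $L_2(17)$, $L_2(19)$ & 200 & 5 (60)\\
$J_4$ & 5 & $2^{11}{:}M_{24}$, $U_3(11)$, $L_5(2)$, $29{:}28$, $43{:}14$ & 300 &
 23 (506), 31 (310), 37 (444)\\
$HS$ & 3 & $U_3(5)$, $M_{22}$ & 400 & 7 (42)\\
$McL$ & 3 & $U_3(5)$, $M_{22}$ & 1000 & 11 (55)\\
$He$ & 5 & $7^{1+2}{:}(3\times S_3)$, $S_4(4)$ & 400 & 17 (136)\\
$Ru$ & 5 & $Sz(8)$, $L_2(29)$ & 600 & 7 (168)\\
$Suz$ & 5 & $G_2(4)$, $U_5(2)$ & 800 & 13 (78)\\
$O'N$ & 5 & $L_3(7)$, $J_1$, $L_2(31)$ & 500 & 11 (110)\\
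$Co_3$ & 5 & $M_{23}$ & 800 & 23 (253)\\
$Co_2$ & 5 & $M_{23}$ & 1500 & 23 (253)\\
$Co_1$ & 7 & $Co_2$, $3.Suz$ & 4000 & 23 (253)\\
$Fi_{22}$ & 5 & $O_7(3)$, $M_{22}$ & 1500 & 13 (78)\\
$Fi_{23}$ & 5 & $2.Fi_{22}$, $S_8(2)$, $2^{11}.M_{23}$ & 5000 & 23 (253)\\
$Fi_{24}'$ & 7 & $Fi_{23}$, $29{:}14$ & 350 & 17 (272), 23 (253)\\
$HN$ & 5 & $A_{12}$, $U_3(8)$ & 5000 & 19 (171)\\
$Ly$ & 5 & $G_2(5)$, $2.A_{11}$, $37{:}18$, $67{:}22$ & 400 & 31 (186)\\
$Th$ & 5 & ${}^3D_4(2)$, $U_3(8)$, $2^5.L_5(2)$ & 5000 & 19 (342)\\
$B$ & 7 & $Fi_{23}$, $Th$, $47{:}23$ & 1000 & 31 (465)\\
$M$ & 13 & $2.B$, $3.Fi_{24}$, $3^8.O_8^-(3)$, $59{:}29$, $L_2(71)$ & 1600 &
 41 (1640), 59 (1711), 71 (2485)\\
${}^2F_4(2)'$ & 2 & $L_3(3)$, $L_2(25)$ & 900 & 13 (78)\\ \hline
\end{tabular}
\end{center}

\medskip
Two families remain, and for them the factor $2$ is asymptotically exact.

\begin{lem}\label{rankone}
Let $S=PSL(2,q)$ with $q\ge4$, $q\ne5$ and $Q=q$, or $S={}^2B_2(q)$ with $q\ge8$ and $Q=q^2$.
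\begin{enumerate}
\item[(a)] We have $\omega(S)\ge Q^2+Q+1$. Every coset has a net of size at most
$(Q+1)(Q+2)/2$ whose classes have size at most $Q(Q+1)/2$.
\item[(b)] If $S\le G\le\Aut(S)$ and $G/S$ is cyclic, then $\omega(G)\ge2\sigma(G)$, unless $G$
is one of the groups in Theorem \ref{main}(a). Such a group has a non-nilpotent set of size at
least $2\sigma(G)-1$, whose elements are not all $\ell$-elements for one prime $\ell$, and which
is not contained in $S$ if $G\ne S$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The group $S$ is partitioned by its $Q+1$ Sylow $p$-subgroups, $Q(Q+1)/2$ split tori and
$Q(Q-1)/2$ nonsplit tori. The tori are cyclic of order at least $3$. A nilpotent subgroup lies
in a member of the partition or is a dihedral $2$-group. So a generator of each torus and a
nontrivial element of each Sylow $p$-subgroup form a non-nilpotent set $\Omega$ of size
$Q^2+Q+1$ (compare \cite{ABG}). In Lemma \ref{torus} we have $\gamma\in\bT$. If $\bT$ lies in an
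$F_0$-stable Borel subgroup, then $g$ normalizes a Borel subgroup of $S$. Otherwise $\bT^F$ is
nonsplit for $e$ odd and split for $e$ even. So the Borel subgroups and one kind of tori form a
net.

(b) If $G=S$ and $q$ is even, then $\sigma(G)=Q(Q+1)/2$ by \cite{BFS} and \cite{Luc}, and (a)
applies. If $G$ is $PSL(2,q)$ or $PGL(2,q)$ with $q$ odd, the Borel subgroups and nonsplit tori
of $G$ form a covering of size $q(q+1)/2+1$, and we form $\Omega$ with the tori of $G$. This also
applies to $PGL(2,5)\cong\Aut(PSL(2,4))$, so we may now assume $q\ne4$.

Suppose that $G$ contains a field automorphism $\phi$ of prime order $\ell$, and put
$q=q_0^\ell$. Then $\phi$ normalizes a Sylow $p$-subgroup $U$ and a split torus $D\le N_S(U)$. We
find a non-nilpotent set of four elements of $N_G(U)$, each having a nontrivial power in $U$. If
$\ell\ne p$, choose $u,u'\in Z(U)$ with $u\ne1$ fixed by $\phi$ and $u'$ not fixed. Then $u'$ and
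the $q/q_0\ge3$ distinct elements $u\phi^v$, $v\in Z(U)$, will do. If $\ell=p$, then
$S=PSL(2,q)$, and an element $u\in U$ of nonzero trace over $\mathbb F_{q_0}$ has
$(u\phi)^p\ne1$. The group $UD\langle\phi\rangle/U$ has $(q-1)/(q_0-1)\ge5$ Sylow $p$-subgroups,
and we take $D$-conjugates of $u\phi$ that generate different ones. Now replace each of the $Q+1$
elements of $\Omega$ that are $p$-elements by such a quadruple. By Lemma \ref{reduction}(b),
$$\omega(G)\ge Q^2+4(Q+1)\ge(Q+1)(Q+2)+|\Out(S)|\ge2\sigma(G).$$

In the only remaining case $q=q_0^2$ is odd, and $G$ is generated by $PSL(2,q)$ and a map
$x\mapsto\alpha x^{q_0}$ of the projective line, with $\alpha$ a nonsquare. If $g\in G\setminus S$
fixes $\infty$, then $g^2$ is an affine map with multiplier $\alpha_1^{q_0+1}\ne1$, for some
nonsquare $\alpha_1$. So $g$ normalizes a split torus. Since $e=2$, the proof of (a) shows that the
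split tori alone form a net for $G\setminus S$. Their normalizers and $S$ cover $G$, so
$2\sigma(G)-1\le q^2+q+1=|\Omega|$.

If $q=9$ then $G=M_{10}$, and we replace the elements of order $4$ in $\Omega$ by square roots in
$G\setminus S$. Let $q>9$, and let $\alpha$ generate the Sylow $2$-subgroup of $\mathbb F_q^*$. The
maps $g_\pm\colon x\mapsto\alpha x^{\pm q_0}$ are $2$-elements of $G$. Their squares are nontrivial
elements of the torus $D$ fixing $0$ and $\infty$. As $O_{2'}(D)\ne1$, one of the two maps, say $g$,
does not centralize $O_{2'}(D)$. Every member of $\Omega$ has a nontrivial odd part, and only for
the generator of $D$ can this part centralize $g^2$. So $\Omega\cup\{g\}$ is non-nilpotent, and
$\omega(G)\ge2\sigma(G)$.
\end{proof}

\begin{pro}\label{just}
Let $G$ be a finite insolvable group all of whose proper quotients are solvable. Then
$\omega(G)\ge2\sigma(G)$, unless $G$ is one of the groups named in Theorem \ref{main}(a) and (b).
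\end{pro}
\begin{proof}
The group $G$ is as in Lemma \ref{reduction}, and we may assume that $G/N=\langle gN\rangle$. For
the groups $S$ of Lemma \ref{rankone}, use part (b) of that lemma if $t=1$, and part (a) with Lemma
\ref{reduction}(c) if $t\ge2$. By Propositions \ref{lie}, \ref{altgood} and \ref{spor}, the only
case left is that $S=\Alt(n)$ with $n\ge13$ prime, $a\in S$ and $t\ge2$. Then Lemma
\ref{reduction}(b) gives $\sigma(G)\le2((n-2)!)^t$.

There are $|S|^{t-1}(n-1)!$ elements $h\in gN$ such that the first coordinate of $h^t\in N$, and
hence every coordinate, is an $n$-cycle. If such an $h$ lies in a nilpotent subgroup $A$, then
$A\cap N$ is contained in the group of order $n^t$ generated by these cycles. So $h$ generates a
nilpotent group with at most $n^t$ elements of $gN$. Choosing elements greedily, we obtain
$$\omega(G)\ge\frac{|S|^{t-1}(n-1)!}{n^t}
=\Big(\frac{n-1}2\Big)^{t-1}\frac{n-1}n\,((n-2)!)^t\ge5((n-2)!)^t.\qedhere$$
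\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $K\trianglelefteq G$ maximal such that $\overline G=G/K$ is insolvable. By Proposition
\ref{just} we may assume that $\overline G$ is one of the groups named in (a) or (b). If
$K\le Z_\infty(G)$, then $K=Z_\infty(G)$ and we are done, by Lemma \ref{rankone}(b) in case (a).
So let $K\not\le Z_\infty(G)$. We show that $\omega(G)\ge2\sigma(\overline G)$.

Call $xK$ \emph{double} if $K\langle x\rangle$ is not nilpotent. Such a coset contains two elements
that generate a non-nilpotent group. For otherwise $\langle y,k\rangle$ would be nilpotent for all
$y\in xK$ and $k\in K$. Every $y\in xK$ would then be a left Engel element of $K\langle x\rangle$,
and this group would be nilpotent by Baer's theorem. Consequently a non-nilpotent subset of
$\overline G$ lifts to one of $G$ in which each double coset contributes two elements.

If $K$ is not nilpotent, all cosets are double. If $K$ is nilpotent, it contains a noncentral chief
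factor $V$ of $G$. This is an $\ell$-group for some prime $\ell$, and $K$ centralizes it. Then $xK$ is
double whenever the order of $x$ on $V$ is not a power of $\ell$.

In case (a), either $\overline G$ is faithful on $V$, or it acts as a group of order $2$ and $\ell$ is
odd. So the set in Lemma \ref{rankone}(b) contains a double coset, and
$\omega(G)\ge2\sigma(\overline G)$.

In case (b), if the $n$-cycles are double, then
$\omega(G)\ge2(n-2)!+|Y_n|\ge2\sigma(\overline G)$ by Proposition \ref{altgood}. Otherwise $\ell=n$.
Passing to a quotient, assume that $V$ is a normal subgroup of $G$. Lift each member of $Y_n$ to an
$n'$-element $y$. It acts nontrivially on $V$ with determinant $1$, so $|[V,y]|\ge n^2$. The conjugates
$y^v$ with $v\in[V,y]$ are distinct and lie in $yV$. No two of them lie in a nilpotent group, since its
Hall $n'$-subgroup would contain both. Hence, by \eqref{Yn},
$\omega(G)\ge n^2|Y_n|\ge16(n-2)!\ge2\sigma(\overline G)$.
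\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
By B.~H.~Neumann's lemma \cite{Neu}, the members of finite index in a nilpotent covering still cover
$G$. The intersection $K$ of their cores is nilpotent of finite index, so $G/K$ is a finite insolvable
group. We have $\nu(G)\ge\omega(G/K)$ and $\sigma(G)\le\sigma(G/K)$, and the first assertion follows
from Theorem \ref{main}.

For the second we may assume that $\varepsilon<1/2$ and that $G$ has a quotient $\Alt(n)$, with
$n\ge13$ prime. Put $s=(n-2)!+2^{n-1}$. By Proposition \ref{altgood}, $\sigma(G)\le s$ and
$\nu(G)\ge s+|Y_n|/2$. Let $h=n^{1/5+\varepsilon}$. The interval $[n-1-h,n-1)$ contains
$(6/\pi^2+o(1))h$ squarefree integers, by Tolev's asymptotic form \cite{Tol} of the theorem of Filaseta
and Trifonov. Since $6/\pi^2>1/2$, there are $\gg h$ integers $1<i\le h$ with $i$ and $n-1-i$ both
squarefree, when $n$ is large. Each contributes at least $n!/(hn)^2$ to \eqref{Yn}. So
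$|Y_n|\gg_\varepsilon s/h$, and this holds for all $n$ because $Y_n\ne\emptyset$. Finally $n\le\log s$,
and $x(1+c(\log x)^{-1/5-\varepsilon})$ is increasing for $x\ge3$.
\end{proof}

\section{Proof of Theorem \ref{alt}}

We choose the prime $n$ so that the integers just below it have large square factors. Permutations
with a cycle of such a length then lie in large nilpotent subgroups. All implied constants are
absolute.

Let $K$ be large, let $\ell_1,\dots,\ell_K$ be the first $K$ primes greater than $K$, and put
$R=\prod\ell_k^2$. Then $\log R\asymp K\log K$. The congruences
$$n\equiv k\pmod{\ell_k^2}\qquad(1\le k\le K)$$
define a reduced class $b$ modulo $R$. By the quantitative form of Linnik's theorem
\cite[Corollary 18.8]{IK}, there is a constant $L\ge10$ such that
$\psi(x;R,b)\gg x/(\varphi(R)\sqrt R)$ for $x=R^L$. So the class contains more than $x^{3/4}$ primes up
to $x$. Only $O(\sqrt x\log x)$ primes up to $x$ have the form $(q^d-1)/(q-1)$ with $q$ a prime power.
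We may therefore choose a prime $n\in(\sqrt x,x]$ in the class that is not of this form. Note that
$\log n\asymp K\log K$.

By Burnside's theorem and \cite{Gur}, a proper subgroup of $\Alt(n)$ containing an $n$-cycle lies in a
conjugate of $AGL(1,n)$. It contains only one Sylow $n$-subgroup, so, as in \cite{Mar},
\begin{equation}\label{lower}
\sigma(\Alt(n))\ge(n-2)!.
\end{equation}

For each $m\ge1$ we choose a nilpotent subgroup $B_m$ of $\Sym(m)$ containing an $m$-cycle, and let
$b_m$ be the order of its normalizer. In general $B_m$ is cyclic and $b_m=m\varphi(m)$. If $m=n-k$ with
$1\le k\le K$, write $m=\ell^ju$, where $\ell=\ell_k$, $j\ge2$ and $\ell\nmid u$. In this case let
$B_m=P\times C_u$ in product action, with $P$ a Sylow $\ell$-subgroup of $\Sym(\ell^j)$. As
$|P|=\ell^{1+\ell+\dots+\ell^{j-1}}\ge\ell^{2j+2}$, we then have
$$b_m\ge|P|\,u\varphi(u)\ge K^2m\varphi(m).$$

A permutation with $c_m$ cycles of length $m$ lies in a conjugate of $\prod B_m^{c_m}$, whose normalizer
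has order at least $\prod b_m^{c_m}c_m!$. Intersecting these conjugates with $\Alt(n)$, we get
$$\nu(\Alt(n))\le n!\,a_n,\qquad\text{where}\quad
\sum_{j\ge0}a_jz^j=\exp\Big(\sum_{m\ge1}\frac{z^m}{b_m}\Big).$$
Since $b_m\ge m\varphi(m)$, we have $\sum a_j\ll1$. Differentiation gives
\begin{equation}\label{rec}
ja_j=\sum_{m=1}^j\frac m{b_m}\,a_{j-m}\le\sum_{m=1}^j\frac{a_{j-m}}{\varphi(m)}.
\end{equation}
Hence $a_j\ll1/(j+1)$. Inserting this in \eqref{rec}, together with
$1/\varphi(m)\ll\log\log(3m)/m$, we obtain $a_j\ll(\log2j)^2/j^2$ for $j\ge1$.

Now take $j=n$ in \eqref{rec} and put $k=n-m$. The term $k=0$ equals $1/(n-1)$. The ranges
$1\le k\le K$, $K<k\le n/2$ and $n/2<k<n$ contribute respectively
$$\ll\frac{\log\log n}{K^2n},\qquad\ll\frac{\log\log n}n\cdot\frac{(\log K)^2}K,\qquad
\ll\frac{(\log n)^4}{n^2}.$$
As $K\asymp\log n/\log\log n$, it follows that
$$\nu(\Alt(n))\le(n-1)!\cdot na_n\le(n-2)!\left(1+O\Big(\frac{(\log\log n)^4}{\log n}\Big)\right).$$
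With \eqref{lower}, letting $K\to\infty$, this proves the theorem.\qed

\begin{thebibliography}{99}
\bibitem{ABG} A.~Azad, J.~R.~Britnell, N.~Gill, Nilpotent covers and non-nilpotent subsets of finite
groups of Lie type, Forum Math. 27 (2015); arXiv:1305.3748.
\bibitem{BFM} R.~D.~Blyth, F.~Fumagalli, M.~Morigi, The solvability of groups with nilpotent minimal
coverings, arXiv:1409.7501.
\bibitem{BFS} R.~A.~Bryce, V.~Fedri, L.~Serena, Subgroup coverings of some linear groups, Bull.
Austral. Math. Soc. 60 (1999).
\bibitem{BS} R.~A.~Bryce, L.~Serena, Some remarks on groups with nilpotent minimal covers, J. Aust.
Math. Soc. 85 (2008).
\bibitem{CarW} R.~W.~Carter, Conjugacy classes in the Weyl group, Compositio Math. 25 (1972).
\bibitem{Car} R.~W.~Carter, Finite Groups of Lie Type, Wiley, 1985.
\bibitem{Atlas} J.~H.~Conway, R.~T.~Curtis, S.~P.~Norton, R.~A.~Parker, R.~A.~Wilson, Atlas of Finite
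Groups, Oxford, 1985.
\bibitem{DeM} D.~I.~Deriziotis, G.~O.~Michler, Character table and blocks of finite simple triality
groups ${}^3D_4(q)$, Trans. Amer. Math. Soc. 303 (1987).
\bibitem{DM} F.~Digne, J.~Michel, Groupes r\'eductifs non connexes, Ann. Sci. \'Ecole Norm. Sup. 27
(1994).
\bibitem{Dix} J.~D.~Dixon, The Fitting subgroup of a linear solvable group, J. Austral. Math. Soc. 7
(1967).
\bibitem{End} G.~Endimioni, Groupes finis satisfaisant la condition $(\mathcal N,n)$, C. R. Acad. Sci.
Paris 319 (1994).
\bibitem{GaKS} M.~Garonzi, L.-C.~Kappe, E.~Swartz, On integers that are covering numbers of groups,
arXiv:1805.09047.
\bibitem{GKS} N.~Gill, N.~A.~Kimeu, I.~Short, Nilpotent covers of symmetric and alternating groups,
arXiv:2005.13869.
\bibitem{GLS} D.~Gorenstein, R.~Lyons, R.~Solomon, The Classification of the Finite Simple Groups,
Number 3, Amer. Math. Soc., 1998.
\bibitem{Gur} R.~M.~Guralnick, Subgroups of prime power index in a simple group, J. Algebra 81 (1983).
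\bibitem{IK} H.~Iwaniec, E.~Kowalski, Analytic Number Theory, Amer. Math. Soc., 2004.
\bibitem{LLS} R.~Lawther, M.~W.~Liebeck, G.~M.~Seitz, Fixed point ratios in actions of finite
exceptional groups of Lie type, Pacific J. Math. 205 (2002).
\bibitem{LSS} M.~W.~Liebeck, J.~Saxl, G.~M.~Seitz, Subgroups of maximal rank in finite exceptional
groups of Lie type, Proc. London Math. Soc. 65 (1992).
\bibitem{Luc} M.~S.~Lucido, On the covers of finite groups, in Groups St Andrews 2001 in Oxford,
Vol.~II, Cambridge, 2003.
\bibitem{Mar} A.~Mar\'oti, Covering the symmetric groups with proper subgroups, J. Combin. Theory
Ser.~A 110 (2005).
\bibitem{Neu} B.~H.~Neumann, Groups covered by permutable subsets, J. London Math. Soc. 29 (1954).
\bibitem{Rog} K.~Rogers, The Schnirelmann density of the squarefree integers, Proc. Amer. Math. Soc. 15
(1964).
\bibitem{Shi} K.~Shinoda, The conjugacy classes of the finite Ree groups of type $(F_4)$, J. Fac. Sci.
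Univ. Tokyo 22 (1975).
\bibitem{St} R.~Steinberg, Endomorphisms of linear algebraic groups, Mem. Amer. Math. Soc. 80 (1968).
\bibitem{Tol} D.~Tolev, On the distribution of $r$-tuples of squarefree numbers in short intervals,
Int. J. Number Theory 2 (2006); arXiv:math/0505326.
\bibitem{Ward} H.~N.~Ward, On Ree's series of simple groups, Trans. Amer. Math. Soc. 121 (1966).
\bibitem{Wil} R.~A.~Wilson, Maximal subgroups of sporadic groups, arXiv:1701.02095.
\end{thebibliography}

\end{document}
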